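\documentclass{amsart}
\usepackage{amssymb}

\newtheorem*{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\quot{/\!\!/}
\def\KK{{\mathbb K}}
\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\PP{{\mathbb P}}
\def\cO{{\mathcal O}}
\def\cA{{\mathcal A}}
\def\cR{{\mathcal R}}
\def\cI{{\mathcal I}}
\def\cJ{{\mathcal J}}
\def\cF{{\mathcal F}}
\def\cP{{\mathcal P}}
\def\oo{{\mathfrak o}}
\def\tX{\widetilde{X}}
\def\Spec{{\rm Spec}}

\begin{document}

\title[GIT with base conditions]{Geometric Invariant Theory \\ with base conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a reductive group $G$ acting on a variety, we show that the invariant open subsets with a good quotient are exactly the sets of semistable points of certain graded algebras. On a normal variety, these can be given by Weil divisors with base conditions. The quotient space may be any prevariety, and a Hilbert-Mumford theorem holds. For normal varieties, we prove moreover that a good quotient by $G$ exists as a variety, or as a prevariety, if and only if it does so for the normalizer of a maximal torus. We also establish Bia\l ynicki-Birula's Hilbert-Mumford statement for maximal open subsets in these categories.
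\end{abstract}

\maketitle

\section*{Introduction}

Let a reductive group $G$ act on a variety $X$. A good quotient of an invariant open subset $U \subset X$ is an affine invariant morphism $\pi \colon U \to U \quot G$ to a possibly nonseparated prevariety with structure sheaf $\pi_*(\cO_U)^G$. If it exists, we call $U$ a {\em $G$-set}. Our subject is the problem of describing all $G$-sets of $X$, see~\cite{BB}.

Mumford's linearized line bundles~\cite{MFK} produce $G$-sets with a quasiprojective quotient. For normal $X$ in characteristic zero, Hausen~\cite[Thms.~3.3, 3.5]{Ha} defines $G$-sets $X^{ss}(D)$ and $X^{ss}(\Lambda)$ from a linearized Weil divisor $D$ and from a linearized group $\Lambda$ of Weil divisors. He proves that a $G$-set with a quasiprojective quotient is a saturated subset of some $X^{ss}(D)$, and that one with a divisorial quotient is a saturated subset of some $X^{ss}(\Lambda)$. Here {\em divisorial\/} means covered by affine complements of effective Cartier divisors.

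Classes of linearized divisors do not suffice for the remaining $G$-sets. Already on a smooth quadric, an equivariant automorphism can fix all these classes and yet move a $G$-set with a complete quotient, see Proposition~\ref{quadric}. We therefore impose base conditions: we replace the algebra $\bigoplus_{D \in \Lambda} \cO_X(D)$ by a $G$-stable graded subalgebra $\cR$ of finite type. We call such an $\cR$ a {\em system}; the notion makes sense on nonnormal varieties as well. Hausen's semistability for groups of divisors extends to systems. The resulting description, Theorem~\ref{main}, needs no hypothesis on the quotient space, on the singularities of $X$, or on the characteristic:

\begin{introthm}
Let a reductive group $G$ act on a variety $X$.
\begin{enumerate}
\item An open subset of $X$ is a $G$-set if and only if it equals $X^{ss}(\cR,G)$ for some system $\cR$. If $X$ is normal, then systems of canonically linearized Weil divisors suffice.
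\item There are finitely many systems $\cR^1, \ldots, \cR^m$ such that every $G$-set is a saturated subset of some $X^{ss}(\cR^i,G)$.
\end{enumerate}
\end{introthm}

As in the classical theory, semistability can be tested on a maximal torus. The following is Theorem~\ref{himu}; for groups of Weil divisors it is~\cite[Thm.~4.1~(ii)]{Ha}.

\begin{introthm}
For every system $\cR$ on a $G$-variety $X$ and every maximal torus $T \subset G$, we have
$$ X^{ss}(\cR,G) \; = \; \bigcap_{g \in G} g \cdot X^{ss}(\cR,T). $$
\end{introthm}

The method of proof also applies when no system is given. Let $N$ be the normalizer of $T$, and put $W(U) := \bigcap_{g \in G} g \cdot U$. Bia\l ynicki-Birula's Conjecture~\cite[12.1]{BB} asks whether $W(U)$ is open and has a good quotient by $G$, provided that $U$ is $N$-invariant and maximal with a good quotient by $T$.

The known results are of two kinds. For connected semisimple $G$, Hausen~\cite[Thm.~5.2]{Ha} treats the $N$-sets that are maximal among those with a quasiprojective, or with a divisorial, quotient. The other results allow separated algebraic spaces as quotients. In that setting, the case $U = X$ is the reduction theorem of~\cite{BBSw}, further cases are in~\cite{Ha1}, and Zhang~\cite[Thm.~1.2]{Zh} has recently given a positive answer for all connected $G$ in characteristic zero. Zhang's theorem does not apply to nonseparated quotients, and it does not say when the quotient is a variety. For proper actions on smooth complex varieties, the latter question is answered in~\cite{Ha0} by means of the Weyl group.

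We settle both points for normal varieties, in any characteristic and for any reductive group. Recall that a prevariety has the property $A_k$ if any $k$ of its points have a common affine neighbourhood. Theorems~\ref{reduction} and~\ref{maximal} say:

\begin{introthm}
Let a reductive group $G$ act on a normal variety $X$. Let $\cP$ be any, possibly empty, selection from the properties ``separated'', ``$A_k$'', ``divisorial'' and ``quasiprojective''.
\begin{enumerate}
\item There is a good quotient $X \quot G$ satisfying $\cP$ if and only if there is a good quotient $X \quot N$ satisfying $\cP$.
\item Let $U$ be maximal, with respect to saturated inclusion, among the $N$-sets whose quotient satisfies $\cP$. Then $W(U)$ is open and saturated in $U$, and it has a good quotient $W(U) \quot G$ satisfying $\cP$.
\item Every $G$-set that is maximal in the corresponding sense equals $W(U)$ for some $U$ as in~(ii).
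\end{enumerate}
\end{introthm}

In this theorem, normality cannot be dropped, and $N$ cannot be replaced by $T$, see Proposition~\ref{nonnormal} and Remark~\ref{plane}. Our quotient spaces are always schemes, so the theorem does not contain Zhang's. Two arguments of~\cite{Zh} reappear in our proofs, and we indicate them where they occur. The additional ingredient is Proposition~\ref{sections}, which constructs $G$-invariant affine neighbourhoods from $T$-invariant ones that need not cover the orbits in question.

\section{Systems and admissible sections}

This section introduces systems, and the sections that will serve to define affine charts.

The ground field $\KK$ is algebraically closed and of arbitrary characteristic. Prevarieties are irreducible, and varieties are in addition separated. Throughout, $G$ is a reductive group, possibly disconnected, and $X$ is a $G$-variety. We fix a maximal torus $T$ with normalizer $N$, and a Borel subgroup $B \supset T$ of the unit component $G^0$. A one parameter subgroup $\lambda$ of $T$ defines the parabolic subgroup
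$$ P(\lambda) := \{ p \in G^0; \; \bar p := \lim_{t \to 0} \lambda(t) p \lambda(t)^{-1} \text{ exists} \}. $$
It is connected and contains an $N$-conjugate of $B$, and $\bar p$ centralizes $\lambda$. All limits are taken for $t \to 0$.

For an affine $G$-variety $Z$, the map $Z \to \Spec(\cO(Z)^G)$ is a surjective good quotient. It sends invariant closed sets to closed sets, and disjoint ones to disjoint ones~\cite{MFK}. We use the classical Hilbert-Mumford Theorem in the form of~\cite[Thm.~1.4]{Ke}:

\begin{theorem}\label{classical}
Let $Z$ be an affine $G$-variety, and let the closure of an orbit $G \cdot z$ meet an invariant closed set $A$. Then $\lim \lambda(t) \cdot z \in A$ for some one parameter subgroup $\lambda$ of $G$.
\end{theorem}

\begin{definition}
A {\em graded $G$-algebra\/} on $X$ consists of
\begin{enumerate}
\item a quasicoherent $\ZZ^r$-graded $\cO_X$-subalgebra $\cR \subset \KK(X)[t_1^{\pm 1}, \ldots, t_r^{\pm 1}]$ with $\cR_0 = \cO_X$,
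\item a lifting of the $G$-action to $\tX := \Spec_X(\cR)$ that commutes with the action of the torus $S := (\KK^*)^r$ given by the grading.
\end{enumerate}
A {\em system\/} is a graded $G$-algebra of finite type over $\cO_X$.
\end{definition}

The spaces $\cR_u(X)$ are rational $G$-modules. Since $\cR_0 = \cO_X$, the affine morphism $q \colon \tX \to X$ is surjective and sends $S$-invariant closed sets to closed sets. For a system, $\tX$ is a variety.

The basic example lives on a normal $X$. A linearization of a Weil divisor is one of its line bundle over the smooth locus. An invariant divisor has a {\em canonical\/} linearization, induced by the action on $\KK(X)$. Linearized Weil divisors $D_1, \ldots, D_r$ define a graded $G$-algebra, compare~\cite[Sec.~1]{Ha}:
$$ \cA(D_1, \ldots, D_r) := \bigoplus_{u \in \ZZ^r} \cO_X(D_u), \qquad D_u := u_1D_1 + \ldots + u_rD_r. $$
It need not be of finite type. By a {\em system of Weil divisors\/} we mean a $G$-stable graded subalgebra of finite type of such an algebra.

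\begin{definition}
Let $\cR$ be a graded $G$-algebra, and let $f \in \cR(X)$ be homogeneous. Let $X_f$ be the open set of all $x \in X$ such that $f$ is a unit in the stalk $\cR_x$, and let $\tX_f \subset \tX$ be the nonvanishing locus of $f$. We call $f$ {\em admissible\/} if $X_f$ is affine and $\tX_f = q^{-1}(X_f)$.
\end{definition}

We say that a degree $u$ is {\em invertible\/} on an open set $V \subset X$ if $\cR$ has a unit of degree $u$ near each point of $V$. Then $\cR_u$ is an invertible sheaf on $V$, generated by these units, and its tensor powers are the $\cR_{nu}$.

\begin{lemma}\label{admissible}
Let $\cR$ be a graded $G$-algebra.
\begin{enumerate}
\item The admissible sections of a fixed degree form a $G$-submodule, and products of admissible sections are admissible. For these sums and products, we have $X_{f+f'} \subset X_f \cup X_{f'}$ and $X_{ff'} = X_f \cap X_{f'}$.
\item Let $f$ be admissible, $u$ invertible on $X_f$, and $b \in \cR_u(X_f)$. For large $n$, the product $bf^n$ is an admissible global section, and $X_{bf^n}$ consists of the points of $X_f$ at which $b$ is a unit.
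\item If $\cR = \cA(D_1, \ldots, D_r)$ and $0 \ne f \in \cR_u(X)$, then $X_f$ is the complement of the support of ${\rm div}(f) + D_u$, and $f$ is admissible as soon as $X_f$ is affine.
\end{enumerate}
\end{lemma}

\begin{proof}
In~(i), only the sum $h = f+f'$ requires an argument. The set $\tX_h$ lies over $X_f \cup X_{f'}$. Over $X_f$, the section $h$ is the product of the unit $f$ and the function $h/f$, and similarly for $f'$. Hence $\tX_h$ is the inverse image of
$$ X_h = (X_f)_{h/f} \cup (X_{f'})_{h/f'}. $$
The two affine sets on the right are the nonvanishing loci of $f/h, f'/h \in \cO(X_h)$. As these functions add up to $1$, the set $X_h$ is affine.

For~(ii), note that $\cR(X_f) = \cO(\tX_f) = \cR(X)_f$. Thus $bf^{n-1}$ is a global section for large $n$, and then $\tX_{bf^n} \subset \tX_f$. Therefore $\tX_{bf^n}$ is the inverse image of the set where $b$ generates $\cR_u|_{X_f}$, and this set is affine.

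The first claim of~(iii) is clear. Let $X_f$ be affine, let $V \subset X$ be an affine open set, and let $I \subset \cO(V)$ be the ideal of $V \setminus X_f$. Since $V \cap X_f$ is affine, we can write $1 = \sum a_i c_i$ with $a_i \in I$ and $c_i \in \cO(V \cap X_f)$. For large $n$, all $c_if^n$ belong to $\cR(V)$. So $f^n \in I\cR(V)$, and $f$ vanishes over $V \setminus X_f$.
\end{proof}

The next lemma is the usual descent argument for line bundles.

\begin{lemma}\label{descent}
Let $\Omega \subset X$ be an invariant affine open set, $G \cdot x_0$ a closed orbit of $\Omega$, and $u$ invertible on $\Omega$. Suppose that a maximal torus of $G_{x_0}$ acts trivially on the fibre of $\cR_u$ at $x_0$. Then, for some $n > 0$, there is a $G$-invariant $b \in \cR_{nu}(\Omega)$ that is a unit at $x_0$.
\end{lemma}

\begin{proof}
Consider the line bundle $Z := \Spec(\bigoplus_{n \ge 0} \cR_{nu}(\Omega))$ over $\Omega$, and a nonzero vector $v \in Z$ over $x_0$. The group $G_{x_0}$ acts on $\KK v$ by a character of finite order, so $G \cdot v$ and $G \cdot x_0$ have the same dimension. No orbit over $G \cdot x_0$ has smaller dimension. Thus $G \cdot v$ is closed, and some invariant function vanishes on the zero section but not at $v$. One of its homogeneous components is the desired $b$.
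\end{proof}

\section{Saturated subsets and attractors}

Here we show that finitely many closed subsets of $X$ decide whether two good quotients can be glued. The letter $H$ stands for one of the groups $T$, $N$, $G$. Taking invariants over the affine charts of a quotient, one sees that $G$-sets are $N$-sets, that $N$-sets are $T$-sets, and that the induced maps of quotient spaces are affine.

For a $T$-invariant open $U \subset X$ and a one parameter subgroup $\lambda$ of $T$, put
$$ U(\lambda) := \{ x \in U; \; \lim \lambda(t) \cdot x \text{ exists in } U \}. $$
We call a $T$-invariant open $V \subset U$ {\em saturated\/} in $U$ if $V \cap U(\lambda) = V(\lambda)$ for all $\lambda$. This relation is transitive, and it agrees with the usual one:

\begin{lemma}\label{glue}
\begin{enumerate}
\item An $H$-invariant open subset of an $H$-set $U$ is saturated if and only if it is the inverse image of an open subset of $U \quot H$.
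\item If $U_1, \ldots, U_m$ are $H$-sets and each $U_i \cap U_j$ is saturated in $U_i$, then their union is an $H$-set in which all $U_i$ are saturated.
\item An $H$-orbit that is a closed subset of each of two $H$-sets $U$, $U'$ has an $H$-invariant open neighbourhood that is saturated in both.
\end{enumerate}
\end{lemma}

\begin{proof}
Assertion~(i) follows from Theorem~\ref{classical}, because every one parameter subgroup of $H$ is conjugate to one of $T$. For~(ii), glue the quotient spaces by means of~(i). In~(iii), we may assume that $U$ and $U'$ are affine. Choose $a \in \cO(U)^H$ with $U_a \subset U'$, and then $a' \in \cO(U')^H$ with $U'_{a'} \subset U_a$, both nonzero on the orbit. The set $U'_{a'} = (U_a)_{a'}$ is as required.
\end{proof}

If $U$ is affine, then $U(\lambda)$ is closed in $U$, and the limit map $U(\lambda) \to U$ is a morphism. The same then holds for every $T$-set; this is the $\Theta$-reductivity of~\cite{AHLH}.

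\begin{definition}
Let $U$ be a $T$-set and $C'$ an irreducible component of $U(\lambda)$. Let $C$ be the closure of $C'$ in $X$, and $C_0$ the closure of the image of $C'$ under the limit map. We call $(C,C_0)$ an {\em attractor\/} for $\lambda$.
\end{definition}

\begin{proposition}\label{attractors}
As $U$ and $\lambda$ vary, only finitely many attractors occur. An attractor $(C,C_0)$ for $\lambda$ has the following properties.
\begin{enumerate}
\item The set $C$ is $P(\lambda)$-invariant. In particular, $G \cdot C$ is closed.
\item If a $T$-set $V$ meets $C_0$, then $C \cap V \subset V(\lambda)$, and the limits of the points of $C \cap V$ lie in $C_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
The union of all $T$-invariant affine open subsets of $X$ is covered by finitely many of them, say $V_1, \ldots, V_m$. Given a component $C'$ of $U(\lambda)$, choose a $V_j$ containing the limit of a point of $C'$. Then $U(\lambda) \cap V_j(\lambda)$ meets $C'$ and is open in both $U(\lambda)$ and $V_j(\lambda)$. So the attractor also comes from a component of $V_j(\lambda)$. Now, $V_j(\lambda)$ and its limit map depend only on the signs of $\lambda$ on the weights of finitely many homogeneous generators of $\cO(V_j)$. This proves finiteness.

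For~(i), let $c \in C'$ lie on no other component of $U(\lambda)$, and let $c_0$ be its limit. For $p \in P(\lambda)$, the point $p \cdot c$ has the limit $\bar p \cdot c_0$. Thus $p \cdot c \in U(\lambda)$ for all $p$ in an open neighbourhood of the unit element. By irreducibility, these points lie in $C'$, and so $P(\lambda) \cdot c \subset C$. The points $c$ considered are dense in $C$, which gives invariance. The set $G \cdot C$ is closed because $G/P(\lambda)$ is complete.

In~(ii), a dense open subset of $C'$ has its limits in $V$, and hence lies in $V(\lambda)$. The assertion follows, because $V(\lambda)$ is closed in $V$ and the limit map is continuous.
\end{proof}

A $G$-set is {\em maximal\/} if it is not a saturated subset of a strictly larger $G$-set. For separated quotients, the counterpart of the following statement is due to Bia\l ynicki-Birula~\cite{BB98}.

\begin{corollary}\label{finite}
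There are only finitely many maximal $G$-sets in $X$.
\end{corollary}

\begin{proof}
Let $U$ and $V$ be maximal $G$-sets meeting the same sets $C_0$. A point of $V \cap U(\lambda)$ lies in $C$ for an attractor $(C,C_0)$ for $\lambda$ such that $C_0$ meets $U$, and hence $V$. By Proposition~\ref{attractors}, the point lies in $V(\lambda)$. So $U \cap V$ is saturated in $U$, and likewise in $V$. Lemma~\ref{glue}~(ii) and maximality give $U = U \cup V = V$.
\end{proof}

\section{Description of all good quotients}

We now define semistability and prove the first theorem of the introduction. Let $\cR$ be a system on $X$, and let $V \subset X$ be open and $G$-invariant. We say that {\em $G$-limits lift over $V$\/} if the following holds for all one parameter subgroups $\lambda$ of $G$ and all $z \in q^{-1}(V)$: if $\lambda(t) \cdot q(z)$ has a limit in $V$, then $\lambda(t) \cdot z$ has a limit in $\tX$. This is the case, for example, if $V$ is affine and $\cR(V)$ is integral over the subalgebra generated by $\cO(V)$ and $\cR(V)^G$.

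\begin{definition}\label{ssdef}
The set $X^{ss}(\cR,G)$ of {\em semistable points\/} is the union of the sets $X_f$, where $f$ is a $G$-invariant admissible section of nonzero degree such that $G$-limits lift over $X_f$.
\end{definition}

\begin{theorem}\label{main}
Let a reductive group $G$ act on a variety $X$.
\begin{enumerate}
\item For every system $\cR$, the set $X^{ss}(\cR,G)$ is a $G$-set, and the sets $X_f$ of Definition~\ref{ssdef} are saturated in it.
\item Every $G$-set equals $X^{ss}(\cR,G)$ for some system $\cR$. If $X$ is normal, one can take a system of canonically linearized Weil divisors.
\item There are finitely many systems such that every $G$-set is saturated in the set of semistable points of one of them.
\end{enumerate}
\end{theorem}

\begin{proof}
For~(i), let $f$ and $f'$ be as in Definition~\ref{ssdef}, and let $x \in X_{f'} \cap X_f(\lambda)$. A point $z \in \tX$ over $x$ has a limit $z'$, and $f'(z') = f'(z) \ne 0$. Since $f'$ is admissible, the limit $q(z')$ of $x$ lies in $X_{f'}$. Thus $X_f \cap X_{f'}$ is saturated in $X_f$, and Lemma~\ref{glue}~(ii) applies.

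We turn to~(ii). The empty set is obtained with $r = 0$. So let $\pi \colon U \to Y$ be the quotient of a nonempty $G$-set. Cover $Y$ by nonempty affine open sets $Y_1, \ldots, Y_r$, and put $V_i := \pi^{-1}(Y_i)$. Call a $G$-stable coherent subsheaf of $\KK(X)$ {\em basic\/} if over each $V_j$ it is generated by invariant sections.

Fix $i$. The ideal sheaf of $Y \setminus Y_i$ generates an ideal sheaf on $U$. Take its largest extension to an ideal sheaf on $X$, and multiply this by the ideal sheaf of $X \setminus U$. The result is a basic ideal sheaf $\cI_i$ with zero set $X \setminus V_i$.

Let $\iota \colon V_i \to X$ be the inclusion. The sheaf $\iota_*\cO_{V_i}$ is the union of the coherent sheaves $\cF_n := (\cO_X : \cI_i^n)$. Let $\cJ_{i,n} \subset \cF_n$ consist of the sections whose restriction to $U$ lies in the subsheaf generated by $\pi_*(\cF_n|_U)^G$. The $\cJ_{i,n}$ are basic, contain $\cO_X$, and increase with $n$.

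These sheaves still exhaust $\iota_*\cO_{V_i}$. Indeed, $V_i \cap V_j$ is affine, hence so is its quotient $Y_i \cap Y_j$, and therefore
$$ \cO(V_i \cap V_j) = \cO(V_j) \otimes_{\cO(Y_j)} \cO(Y_i \cap Y_j) $$
is generated over $\cO(V_j)$ by invariants. Moreover, $\iota$ is affine and $\cI_i$ has no zeroes on $V_i$, so $\cI_i \cdot \iota_*\cO_{V_i} = \iota_*\cO_{V_i}$. Consequently, for a large $n$, the sheaves $\cJ_i := \cJ_{i,n}$ satisfy
$$ \cO_X \subset \cJ_i, \qquad \cO_X \subset \cI_i \cJ_i, \qquad \cI_i^{n+1} \cJ_i \subset \cI_i \qquad (i = 1, \ldots, r). $$

Let $G$ act trivially on the variables $t_i$, and define
$$ \cR := \cO_X[\, \cJ_i t_i, \; \cI_i^{n+1} t_i^{-1}; \; i = 1, \ldots, r \,]. $$
By the third inclusion, $\cR_0 = \cO_X$, so $\cR$ is a system. By the first one, $t_i$ is an invariant global section, and it is a unit over $V_i$. By the second one, $t_i$ is a section of $\cI_i\cR$, and thus vanishes over $X \setminus V_i$. Hence $t_i$ is admissible with $X_{t_i} = V_i$. The generating sheaves are basic, so $G$-limits lift over $V_i$. This shows $U \subset X^{ss}(\cR,G)$.

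Conversely, at a semistable point $x$, the stalk $\cR_x$ has a homogeneous unit $e$ of nonzero degree. Replacing $e$ by $e^{-1}$ if necessary, we may assume that some coordinate of its degree, say the $i$-th one, is negative. Write $e$ and $e^{-1}$ in terms of the generators. Each term of the product $ee^{-1}$ is of degree zero and has a factor from $\cI_i^{n+1}t_i^{-1}$. By the third inclusion, $1 \in \cI_{i,x}$, and so $x \in V_i$.

If $X$ is normal, then $(\cO_X : \cI_i^n) = \cO_X(D_i)$ for an invariant Weil divisor $D_i$, and $\cR$ is a subalgebra of $\cA(D_1, \ldots, D_r)$. This finishes~(ii). Assertion~(iii) follows from~(ii) and Corollary~\ref{finite}.
\end{proof}

\begin{remark}
Let $X$ be normal, and let $\Lambda \ne 0$ be a linearized group of Cartier divisors with algebra $\cA$. In~\cite[Def.~3.4]{Ha}, the set $X^{ss}(\Lambda)$ is the union of those affine $X_f$, with $f$ invariant, over which the degrees of invariant units have finite index in $\Lambda$. We have $X^{ss}(\Lambda) = X^{ss}(\cA,G)$.

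Indeed, $G$-limits lift over such a set by integrality, and Lemma~\ref{admissible}~(ii) lets us make the degree of $f$ nonzero. Conversely, if $G$-limits lift over $X_f$, then a torus fixing a point of $X_f$ acts trivially on the fibre of $q$. Applying Lemma~\ref{descent} to a basis of $\Lambda$, we obtain a chart of the required kind around each closed orbit of $X_f$. For a group of Weil divisors, the same applies on its Cartier locus, which has the same set $X^{ss}(\Lambda)$.
\end{remark}

Finally, we show that base conditions are needed even on smooth projective varieties. Let $G := \CC^*$ act with the weights $(-1,-1,0,0,1,1)$ on the quadric
$$ X := V(z_0z_5 + z_1z_4 + z_2z_3) \subset \PP_5. $$

\begin{proposition}\label{quadric}
There is a $G$-set $U \subset X$ whose quotient is a complete variety, and which is not saturated in any open set obtained from sets $X^{ss}(D)$ and $X^{ss}(\Lambda)$ by unions and intersections.
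\end{proposition}

\begin{proof}
Let $X'$ be the set of semistable points of $\cO(1)$, and denote the coordinate vectors by $e_i$. The chart $X_{z_3} \cong \CC^4$ is saturated in $X'$, and its quotient is a three-dimensional quadric cone. The plane $\Pi \subset X_{z_3}$ given by $z_0 = z_1 = 0$ lies over the vertex, and the quotient of $X_{z_3} \setminus \Pi$ is a small resolution of the cone. Hence $U := X' \setminus \Pi$ is a $G$-set whose quotient is proper over $X' \quot G$.

The involution $\sigma$ exchanging $z_2$ and $z_3$ commutes with $G$. Every linearized line bundle is some $\cO(m)$ twisted by a character, so $\sigma$ lifts to it equivariantly. Thus the open sets in the statement are $\sigma$-invariant. If one of them contains $U$, then it contains $[e_2]$, and hence $[e_3]$. But $[e_3]$ does not belong to $U$, and it lies in the orbit closure of $[e_0+e_3] \in U$.
\end{proof}

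\section{A Hilbert-Mumford theorem for systems}

In this section, semistability for $G$ is reduced to semistability for $T$.

\begin{theorem}\label{himu}
For every system $\cR$ on $X$, we have
$$ X^{ss}(\cR,G) = \bigcap_{g \in G} g \cdot X^{ss}(\cR,T). $$
\end{theorem}

The proof has two preparatory steps. The first one selects an orbit in the closure of a given orbit, together with a subset that detects its Borel-invariant closed subsets. The use of centralizer orbits of limit points is as in~\cite[Prop.~4.3]{Zh}.

\begin{lemma}\label{core}
Let $U$ be an $N$-invariant $T$-set, and let $x \in W(U)$. Then there are a point $x_0$ in the closure of $G \cdot x$ and a subset $E \subset U \cap G \cdot x_0$ containing $x_0$ such that:
\begin{enumerate}
\item for each $y \in E$, the orbit $T \cdot y$ is closed in $U$ and in $G \cdot x_0$,
\item $E$ meets every nonempty closed subset of $G \cdot x_0$ that is invariant under a Borel subgroup containing $T$,
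\item $T$ contains a maximal torus of $G_{x_0}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the pairs $(x_0,T_0)$, where $x_0$ lies in the closure of $G \cdot x$, the subtorus $T_0 \subset T$ fixes $x_0$, and $L \cdot x_0 \subset U$ holds for the centralizer $L$ of $T_0$ in $G^0$. Recall that $L$ is connected. One such pair is $(x,\{1\})$. Choose a pair with $\dim T_0$ maximal, and put $E := NL \cdot x_0$.

Suppose that $y \in L \cdot x_0$ belongs to $U(\lambda)$, with limit $y'$. Let $T_0'$ be the torus generated by $T_0$ and $\lambda$, and $L' \subset L$ its centralizer. For general $l \in L'$, we have $l \cdot y' \in U$, and hence $l \cdot y \in U(\lambda)$. Since $L' \cdot y \subset U$ and $U(\lambda)$ is closed in $U$, we obtain $L' \cdot y \subset U(\lambda)$, that is, $L' \cdot y' \subset U$. So $(y',T_0')$ is again one of our pairs. By maximality, $\lambda$ maps into $T_0$, and $y' = y$. Theorem~\ref{classical} now shows that $T \cdot y$ is closed in $U$.

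This also gives~(iii). A torus of $G_{x_0}$ containing $T_0$ lies in $L$. Some $L$-conjugate of it lies in $T$ and fixes a point of $L \cdot x_0$, and hence is contained in $T_0$. So $T_0$ is a maximal torus of $G_{x_0}$.

To finish~(i), it suffices to see that $L \cdot x_0$ is closed in $G \cdot x_0$. At a $T_0$-fixed point of $G/G_{x_0}$, the $T_0$-fixed tangent vectors come from ${\rm Lie}(G)^{T_0} = {\rm Lie}(L)$. Thus all $L$-orbits in the fixed point set are open in it, and hence closed. As $G/G_{x_0} \to G \cdot x_0$ is a homeomorphism, the claim follows.

For~(ii), let $A \subset G \cdot x_0$ be nonempty, closed and invariant under a Borel subgroup $B' \supset T$. Choose a one parameter subgroup $\mu$ of $T_0$ with centralizer $L$ in $G^0$. By the Bruhat decomposition $G = B'NP(\mu)$, the set $A$ contains a point $np \cdot x_0$ with $n \in N$ and $p \in P(\mu)$. Being closed and $T$-invariant, it also contains
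$$ \lim n \mu(t) p \cdot x_0 = n \bar p \cdot x_0 \in E. \qedhere $$
\end{proof}

The second step produces $G$-invariant sections from $T$-invariant ones. In view of the next section, we treat several orbits at once.

\begin{proposition}\label{sections}
Let $f_1, \ldots, f_s$ be $T$-invariant admissible sections of a graded $G$-algebra. Let $y_1, \ldots, y_l \in X$, and let $X_j$ be a $G$-invariant open neighbourhood of $y_j$. Assume the following:
\begin{itemize}
\item[$(*)$] For any nonempty closed $B$-invariant subsets $A_j \subset G \cdot y_j$, there is an index $i$ such that each $A_j$ contains a $T$-orbit which is a closed subset of $X_{f_i}$.
\end{itemize}
Then there are $G$-invariant admissible sections $h_1, \ldots, h_l$ with $y_j \in X_{h_j} \subset X_j$. They can be chosen of a common degree $\sum m_i \deg(f_i)$, where $0 \ne m \in \ZZ_{\ge 0}^s$.
\end{proposition}

\begin{proof}
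Put $V_i := X_{f_i}$. For each pair $i,j$, choose finitely many generators $a$ of the ideal of all functions in $\cO(V_i)^T$ that vanish on $V_i \setminus X_j$. By Lemma~\ref{admissible}~(ii), for one large $n$ all the $af_i^n$ are admissible. Let $F_{ij}$ be the set of these $T$-invariant sections. The sets $X_f$ with $f \in F_{ij}$ lie in $X_j$, and they cover every closed $T$-orbit of $V_i$ that lies in $X_j$.

Let $M_{ij}$ be the finite-dimensional $G$-module generated by $F_{ij}$. Define $v_{ij} \in M_{ij}^*$ as follows. If some $e \in M_{ij}$ is a unit at $y_j$, fix it and put $v_{ij}(f) := (f/e)(y_j)$. Otherwise put $v_{ij} := 0$. In both cases, for $f \in M_{ij}$ and $g \in G$,
$$ (g \cdot v_{ij})(f) \ne 0 \iff g \cdot y_j \in X_f. $$
The group $G^l$ acts on the vector space $\bigoplus_i M_{i1}^* \otimes \ldots \otimes M_{il}^*$. We claim that the origin is not in the orbit closure of
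$$ w := (v_{i1} \otimes \ldots \otimes v_{il})_{i = 1, \ldots, s}. $$

Otherwise, Theorem~\ref{classical} and a conjugation give $g = (g_j) \in G^l$ and a one parameter subgroup $\lambda$ of $T^l$ with $B^l \subset P(\lambda)$ and $\lim \lambda(t) g \cdot w = 0$. Then all points of $B^l g \cdot w$ have the limit $0$, so every $T^l$-invariant linear form vanishes on them. Apply~$(*)$ to the closures of the sets $Bg_j \cdot y_j$ in $G \cdot y_j$. We obtain an index $i$, sections $e_j \in F_{ij}$ and elements $b_j \in B$ with $b_jg_j \cdot y_j \in X_{e_j}$ for all $j$. The $T^l$-invariant linear form $e_1 \otimes \ldots \otimes e_l$ does not vanish at $(b_jg_j)_j \cdot w$, a contradiction.

So there is a $G^l$-invariant polynomial that does not vanish at $w$ and is homogeneous of degree $d_i$ in the $i$-th summand, where $d \ne 0$. Restricting it to decomposable tensors gives an invariant element of
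$$ Q_1 \otimes \ldots \otimes Q_l, \qquad Q_j := \bigotimes_i {\rm Sym}^{d_i}(M_{ij}). $$
The $G^l$-invariants of this space are $Q_1^G \otimes \ldots \otimes Q_l^G$. Hence, for each $j$, some element of $Q_j^G$ does not vanish at $(v_{1j}, \ldots, v_{sj})$. Multiplication in the algebra maps it to an invariant section $h_j$ of degree $\sum nd_i \deg(f_i)$ which is a unit at $y_j$.

Finally, $h_j$ is a linear combination of nonempty products of translates of members of the $F_{ij}$. By Lemma~\ref{admissible}~(i), it is admissible, and $X_{h_j} \subset X_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{himu}]
By Theorem~\ref{main}, $U := X^{ss}(\cR,T)$ is a $T$-set. It is $N$-invariant and contains the $G$-invariant set $X^{ss}(\cR,G)$. So we have to show that a given $x \in W(U)$ is semistable for $G$.

Choose $x_0$ and $E$ as in Lemma~\ref{core}. Cover $U$ by sets $V_i = X_{f_i}$ as in Definition~\ref{ssdef} for the group $T$, with $x_0 \in V_1$. By Lemma~\ref{core}, condition~$(*)$ holds for the single point $x_0$. Proposition~\ref{sections} thus provides an invariant admissible $h$ such that $\Omega := X_h$ lies in $G \cdot V_1$ and contains $G \cdot x_0$ as a closed subset.

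Next we shrink $\Omega$ so that $G$-limits lift. As $\lambda$ runs through the one parameter subgroups of $T$, only finitely many sets $\Omega(\lambda)$ occur. An irreducible component $Z$ of $q^{-1}(\Omega(\lambda))$ is invariant under $S \times P(\lambda)$. Hence $q(Z)$ and $G \cdot q(Z)$ are closed in $\Omega$. Choose $a \in \cO(\Omega)^G$ with $a(x_0) \ne 0$ that vanishes on all those $G \cdot q(Z)$ which miss $G \cdot x_0$.

We claim that $G$-limits lift over $\Omega_a$. By conjugation, it is enough to consider a one parameter subgroup $\lambda$ of $T$ and a point $z$ over $\Omega_a \cap \Omega(\lambda)$. Let $Z$ be a component of $q^{-1}(\Omega(\lambda))$ through $z$. Then $q(Z)$ meets $G \cdot x_0$, and so it contains a point $y \in E$. Since $T \cdot y$ is closed in $\Omega$, the point $y$ is fixed by $\lambda$. Choose $i$ with $y \in V_i$. Then
$$ \{ z' \in Z; \; \lim \lambda(t) \cdot q(z') \in V_i \} $$
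is a nonempty open subset of $Z$. As $T$-limits lift over $V_i$, its points have limits in the affine variety $q^{-1}(\Omega)$. Having a limit there is a closed condition. So it holds on all of $Z$, and the claim is proved.

It remains to arrange a nonzero degree. The degree $u := \deg(f_1) \ne 0$ is invertible on $G \cdot V_1$. By Lemma~\ref{core}~(iii) and $T$-invariance of $f_1$, Lemma~\ref{descent} applies and gives an invariant $b \in \cR_{nu}(\Omega)$ that is a unit at $x_0$. For large $m$, the section $f := abh^m$ is invariant, admissible and of nonzero degree, and $x_0 \in X_f \subset \Omega_a$. Since $x_0$ lies in the closure of $G \cdot x$, we have $x \in X_f$.
\end{proof}

\section{Reduction to the normalizer of a maximal torus}

In this section $X$ is normal, except in the final example. We fix a possibly empty selection $\cP$ from the properties ``separated'', ``$A_k$'', ``divisorial'' and ``quasiprojective''. Each of them passes to open subsets, and from the target to the source of a dominant affine morphism of prevarieties.

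\begin{definition}
For $H = N$ or $G$, an $H$-set $U$ is {\em $\cP$-maximal\/} if $U \quot H$ satisfies $\cP$, and $U$ is not saturated in a strictly larger $H$-set whose quotient satisfies $\cP$.
\end{definition}

\begin{theorem}\label{reduction}
A normal $G$-variety $X$ has a good quotient $X \quot G$ satisfying $\cP$ if and only if it has a good quotient $X \quot N$ satisfying $\cP$.
\end{theorem}

\begin{theorem}\label{maximal}
Let $X$ be a normal $G$-variety.
\begin{enumerate}
\item If $U$ is a $\cP$-maximal $N$-set, then $W(U)$ is open and saturated in $U$, and it is a $G$-set whose quotient satisfies $\cP$.
\item Every $\cP$-maximal $G$-set equals $W(U)$ for a $\cP$-maximal $N$-set $U$.
\end{enumerate}
\end{theorem}

Both theorems rest on the following extension property of $N$-sets.

\begin{proposition}\label{extension}
Let $U$ be an $N$-set whose quotient satisfies $\cP$. Every $x \in W(U)$ has a $G$-invariant affine open neighbourhood $\Omega$ such that $U \cup \Omega$ is an $N$-set, $U$ and $\Omega$ are saturated in it, and $(U \cup \Omega) \quot N$ satisfies $\cP$.
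\end{proposition}

We need four lemmas. The first one extends the argument of~\cite[Prop.~5.3]{Ha} from connected semisimple groups to arbitrary reductive groups.

\begin{lemma}\label{linearize}
Every $N$-invariant Weil divisor $D$ has a positive multiple whose canonical $N$-linearization extends to a $G$-linearization.
\end{lemma}

\begin{proof}
By equivariant completion~\cite[Thm.~3]{Su} and normalization, we may assume that $X$ is complete. Then the smooth locus has only constant units, so two linearizations of a divisor differ by a character. On a normal variety, some power of every line bundle is $G^0$-linearizable, see~\cite{Br}. So we may assume that $D$ is $G^0$-linearized.

On $N_0 := N \cap G^0$, this linearization differs from the canonical one by a character $\chi$. The restriction $\chi|_T$ is invariant under the Weyl group, and $N_0/T$ is finite. Therefore a power of $\chi$ extends to $G^0$. After passing to a multiple and twisting, the two linearizations agree on $N_0$.

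Conjugating the $G^0$-linearization by the canonical action of an element of $N$ does not change it on $T$. Since a character of $G^0$ is determined on $T$, it does not change at all. Hence the two linearizations combine to one of $G = G^0N$.
\end{proof}

The complement of a nonempty affine open subset of $X$ is of pure codimension one. Thus, given $N$-invariant such sets $V_1, \ldots, V_r$, Lemmas~\ref{linearize} and~\ref{admissible}~(iii) provide $G$-linearized divisors $D_i$ and $N$-invariant admissible sections $f_i$ of $\cA(D_1, \ldots, D_r)$ with $V_i = X_{f_i}$.

The next two lemmas are standard tests for the properties in $\cP$. In both, $H$ is $N$ or $G$. Write $\oo := \KK[[s]]$ and $F := \KK((s))$.

\begin{lemma}\label{septest}
The quotient of an $H$-set $U$ is separated if and only if the following holds: whenever $\xi_1, \xi_2 \in U(\oo)$ satisfy $\xi_2 = \lambda(s) \cdot \xi_1$ over $F$ for a one parameter subgroup $\lambda$ of $T$, the points $\xi_1(0)$ and $\xi_2(0)$ have the same image in $U \quot H$.
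\end{lemma}

\begin{proof}
The condition is necessary by the valuative criterion. For the converse we use semistable reduction, see~\cite[Lemma~5.3]{Mu} or~\cite[Thm.~A.8]{AHLH}. It says that if $Z$ is an affine $H$-variety and all invariants take values in $\oo$ at $\xi \in Z(F)$, then, after a finite extension of $F$, some $H^0(F)$-translate of $\xi$ lies in $Z(\oo)$.

Consider two $\oo$-points of $U \quot H$ that agree over $F$. After a finite extension, their common generic point lifts to $U(F)$. Semistable reduction in two affine charts then gives lifts $\xi_1, \xi_2 \in U(\oo)$ with $\xi_2 = h \cdot \xi_1$, where $h \in H^0(F)$. By Iwahori's Theorem~\cite[Sec.~2.1]{MFK}, we have $h \in H^0(\oo) \lambda(s) H^0(\oo)$ for some $\lambda$. Changing the lifts, we may assume $h = \lambda(s)$. So the two given points agree at $s = 0$. They then lie in a common affine chart, and hence are equal.
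\end{proof}

\begin{lemma}\label{amptest}
Let $f_1, \ldots, f_s$ be nonzero $H$-invariant admissible sections, and let $U$ be the union of the $X_{f_i}$.
\begin{enumerate}
\item Suppose that $U$ is an $H$-set and that, locally over $U \quot H$, there are $H$-invariant units of each degree $\deg(f_i)$. Then $U \quot H$ is divisorial.
\item If all $f_i$ have the same degree, then $U$ is an $H$-set with a quasiprojective quotient, and the $X_{f_i}$ are saturated in $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
In~(i), dividing $f_i$ by the invariant units gives local equations of an effective Cartier divisor on $U \quot H$, with affine complement $X_{f_i} \quot H$. In~(ii), the set $X_{f_i} \cap X_{f_j}$ is the nonvanishing locus of the invariant function $f_j/f_i$ on $X_{f_i}$. So Lemma~\ref{glue}~(ii) applies. The divisors just constructed are now linearly equivalent and their affine complements cover the quotient, so they are ample.
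\end{proof}

\begin{lemma}\label{kpoints}
Let $U$ be an $N$-set whose quotient has the property $A_k$, and let $1 \le l \le k$. Let $a_1, \ldots, a_{k-l} \in U$ have closed $N$-orbits in $U$. Let $y_1, \ldots, y_l \in X$ be such that every nonempty closed $B$-invariant subset of each $G \cdot y_j$ contains a $T$-orbit which is a closed subset of $U$.

Then some graded $G$-algebra has admissible sections $f, h_1, \ldots, h_l$ of a common degree such that $f$ is $N$-invariant, the $h_j$ are $G$-invariant, each $N \cdot a_\nu$ is a closed subset of $X_f$, and each $G \cdot y_j$ is a closed subset of $X_{h_j}$.
\end{lemma}

\begin{proof}
Since $(U \quot N)^k$ is quasicompact, there are finitely many $N$-invariant saturated affine open sets $V_i \subset U$ such that any $k$ points of $U$ lie in one of them. Keep those containing all the $a_\nu$, and write them as $V_i = X_{f_i}$ with $N$-invariant admissible $f_i$. Then condition~$(*)$ holds. Apply Proposition~\ref{sections} with neighbourhoods $X_j$ in which the orbits $G \cdot y_j$ are closed. This gives $m$ and the $h_j$, and we put $f := \prod f_i^{m_i}$.
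\end{proof}

\begin{proof}[Proof of Proposition~\ref{extension}]
Let $\pi \colon U \to Y$ be the quotient by $N$. Take a finite affine cover of $Y$, and write the inverse images as $V_i = X_{f_i}$, with $N$-invariant admissible sections $f_i$ of an algebra $\cA = \cA(D_1, \ldots, D_r)$.

In two cases we choose these data more carefully, as in~\cite[Lemma~2.7]{Ha}. If $Y$ is quasiprojective, we cover it by the affine nonvanishing loci of sections of one ample divisor. We close up the pullback of this divisor in $X$, and add a large multiple of the sum of the prime divisors in $X \setminus U$. After applying Lemma~\ref{linearize}, we have $r = 1$, and all $f_i$ are of degree one. If $Y$ is only divisorial, we do the same for each member of a family of effective Cartier divisors whose affine complements cover $Y$. Then $\cA$ has, locally over $Y$, $N$-invariant units of every degree.

{\em Construction of $\Omega$.} Choose $x_0$ and $E$ as in Lemma~\ref{core}. The set $X \setminus B \cdot U$ is closed, $B$-invariant and disjoint from $E$. Hence $G \cdot (X \setminus B \cdot U)$ is closed and misses $G \cdot x_0$. Remove this set from $X$. Remove also the boundary of $G \cdot x_0$, and those of the finitely many closed sets $G \cdot C$ of Proposition~\ref{attractors} that miss $G \cdot x_0$. Proposition~\ref{sections} gives a $G$-invariant admissible section $h$ of $\cA$ such that $\Omega := X_h$ is a neighbourhood of $x_0$, and thus of $x$, inside the remaining set. By Lemma~\ref{core} and $N$-invariance of $U$, we have:
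\begin{itemize}
\item[(a)] For $y \in E$, the orbit $T \cdot y$ is closed in $U$ and in $\Omega$.
\item[(b)] If $(C,C_0)$ is an attractor and $C$ meets $\Omega$, then $C$ meets $E$.
\item[(c)] Every orbit in $\Omega$ of a Borel subgroup containing $T$ meets $U$.
\end{itemize}
Condition~(c) says that $\Omega$ lies in the Borel envelope of $U$ introduced in~\cite{Zh}.

If $Y$ is divisorial, then all degrees are invertible on $\Omega \subset G \cdot U$. By Lemma~\ref{core}~(iii), we can apply Lemma~\ref{descent} to each $D_i$, and obtain sections $b_i$. In this case we replace $h$ by $b_1 \cdots b_r h^m$ with $m$ large. Then a positive multiple of every degree has a $G$-invariant unit over $\Omega$.

{\em Gluing.} Let $z \in U \cap \Omega$ belong to $V(\lambda)$, where $V$ is $U$ or $\Omega$. Then $z \in C$ for an attractor $(C,C_0)$ for $\lambda$ such that $C_0$ meets $V$. By~(b), there is a point $y \in C \cap E$. By Proposition~\ref{attractors}~(ii), it has a limit in $V \cap C_0$, and by~(a) this limit is $y$ itself. Thus $C_0$ meets $U$ as well as $\Omega$, and the same proposition gives $z \in U(\lambda) \cap \Omega(\lambda)$. So $U \cap \Omega$ is saturated in $U$ and in $\Omega$. By Lemma~\ref{glue}, $U' := U \cup \Omega$ is an $N$-set in which both are saturated.

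{\em Divisoriality and quasiprojectivity.} Each of these passes from $Y$ to $U' \quot N$ by Lemma~\ref{amptest}, applied to suitable powers of $h$ and the $f_i$. In the quasiprojective case, note that $h$ has positive degree.

{\em Separatedness.} Let $Y$ be separated. We check the condition of Lemma~\ref{septest} for $\xi_1, \xi_2 \in U'(\oo)$, moving them by a parabolic subgroup as in~\cite[Lemma~3.5]{Zh}. The condition holds if both closed points lie in $U$, or both in $\Omega$. By symmetry, we may therefore assume $\xi_1(0) \in \Omega$ and $\xi_2(0) \in U$. For general $p \in P(\lambda)$, we have $\bar p \cdot \xi_2(0) \in U$ and, by~(c), also $p \cdot \xi_1(0) \in U$. Hence
$$ p \cdot \xi_1 \qquad \text{and} \qquad \lambda(s) p \cdot \xi_1 = \lambda(s) p \lambda(s)^{-1} \cdot \xi_2 $$
belong to $U(\oo)$. Their closed points $p \cdot \xi_1(0)$ and $\bar p \cdot \xi_2(0)$ thus have the same image in $Y$. The first one lies in the saturated subset $U \cap \Omega$, so the second one does too. This implies $\xi_2(0) \in \Omega$, and the condition holds.

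{\em The property $A_k$.} Let $Y$ have this property, and consider $k$ points of $U' \quot N$, not all in $Y$. Represent those in $Y$ by points $a_\nu$ with closed $N$-orbits in $U$, and the others by points $z_j \in \Omega$. Let $G \cdot y_j$ be the closed orbit of $\Omega$ in the closure of $G \cdot z_j$.

By~(c), a nonempty closed $B$-invariant set $A \subset G \cdot y_j$ contains a point of $U \cap \Omega$. The closure in $U$ of the $T$-orbit of this point lies in $\Omega$ by saturatedness, and hence in $A$. So $A$ contains a $T$-orbit that is closed in $U$, and Lemma~\ref{kpoints} provides sections $f$ and $h_j$. By Lemma~\ref{amptest}~(ii), the union $U''$ of $X_f$ and the $X_{h_j}$ is an $N$-set with a quasiprojective quotient.

By Lemma~\ref{glue}~(iii), each $a_\nu$ has an $N$-invariant neighbourhood that is saturated in $U$ and in $X_f$. Likewise, each $y_j$ has a $G$-invariant neighbourhood that is saturated in $\Omega$ and in $X_{h_j}$, and this neighbourhood contains $z_j$. The union of all these neighbourhoods is saturated in $U'$ and in $U''$. Its quotient is therefore a quasiprojective open subset of $U' \quot N$ containing the $k$ given points. So they have a common affine neighbourhood.
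\end{proof}

\begin{proof}[Proof of Theorem~\ref{reduction}]
If $X \quot G$ exists, then $X \quot N$ exists and is affine over it, so it inherits $\cP$. For the converse, apply Proposition~\ref{extension} with $U = X$. We see that $X$ is covered by finitely many saturated $G$-invariant affine open sets $\Omega = X_h$. Hence $X$ is a $G$-set.

Separatedness passes from $X \quot N$ to $X \quot G$ by Lemma~\ref{septest}. The algebra $\cA$ in the preceding proof does not depend on the point $x$. So divisoriality and quasiprojectivity follow from Lemma~\ref{amptest}, applied to $G$ and to suitable powers of the sections $h$.

For $A_k$, let $G \cdot y_1, \ldots, G \cdot y_k$ be closed orbits in $X$. Lemma~\ref{kpoints} applies with $l = k$, and the union of the resulting sets $X_{h_j}$ is a $G$-set with a quasiprojective quotient. As before, Lemma~\ref{glue}~(iii) gives a quasiprojective open subset of $X \quot G$ containing the images of all $y_j$.
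\end{proof}

\begin{proof}[Proof of Theorem~\ref{maximal}]
In~(i), maximality forces the neighbourhoods $\Omega$ of Proposition~\ref{extension} to lie in $U$, and hence in $W(U)$. So $W(U)$ is open and saturated in $U$. In particular, it is an $N$-set whose quotient satisfies $\cP$, and Theorem~\ref{reduction} applies to it.

A $\cP$-maximal $G$-set $V$ is an $N$-set whose quotient satisfies $\cP$. So it is saturated in a $\cP$-maximal $N$-set $U$. Then $V$ is a saturated subset of $W(U)$, and~(i) gives $V = W(U)$.
\end{proof}

We finish with two examples over $\CC$ which show that the hypotheses are needed.

\begin{remark}\label{plane}
Let $G = {\rm SL}_2$ act on $X = \CC^2 \setminus \{0\}$. Then $X$ is a $T$-set, with the affine line with a doubled origin as quotient. Moreover, $N$ acts freely, so $X/N$ exists as an algebraic space. But $X$ is a single nonaffine orbit, and has no good quotient by $G$. So in Theorems~\ref{reduction} and~\ref{maximal} one can neither replace $N$ by $T$, nor admit arbitrary nonseparated algebraic spaces as quotients.
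\end{remark}

\begin{proposition}\label{nonnormal}
There is a nonnormal variety $X$ with a free action of $G = {\rm PGL}_2$ such that $X \quot N$ exists and is a variety, whereas $X \quot G$ does not exist as a prevariety.
\end{proposition}

\begin{proof}
Let $G$ act diagonally on $(\PP_1)^6$, and let $T$ fix $0$ and $\infty$. Recall from~\cite[Ch.~3]{MFK} that, for positive weights $a_1, \ldots, a_6$, a configuration is $G$-stable if and only if each point of $\PP_1$ carries less than half of the total weight. For $T$-stability, this is required only at $0$ and $\infty$. Let $a^{(i)}$ have the weight $2$ at the place $i$, and $1$ elsewhere. Put
$$ I_1 := \{1,2,3\}, \quad I_2 := \{1,4,5\}, \quad I_3 := \{2,4,6\}, \quad I_4 := \{3,5,6\}. $$
Each index lies in exactly two of these sets, and the union of any two of them misses an index.

Let $X'$ be the open set of configurations for which there is a $j$ such that coincidences occur only among the coordinates indexed by $I_j$. The group $G$ acts freely on $X'$, and any two points of $X'$ are $G$-stable for a common $a^{(i)}$. Hence $X'/G$ and $X'/N$ exist as varieties.

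Choose distinct $c_1, \ldots, c_4 \in \PP_1$, and points $x_j \in X'$ whose coordinates indexed by $I_j$ all equal $c_j$. For $g \in G$, at most two of the points $g \cdot c_j$ lie in $\{0,\infty\}$. So the four points $g \cdot x_j$ are $T$-stable for a common $a^{(i)}$. The $T$-stable locus has a quasiprojective quotient by $N$. Thus the images of these four points in $X'/N$ have a common affine neighbourhood.

By~\cite[Thms.~5.4, 7.1]{Fe}, a variety can be pinched along a finite surjection from a closed subset, provided that each fibre has an affine neighbourhood; the pinching map is finite. Let the $G$-variety $X$ arise from the quasiprojective variety $X'$ by identifying $g \cdot x_1, \ldots, g \cdot x_4$ for every $g \in G$. By the preceding paragraph, the corresponding identification in $X'/N$ yields a variety $Y$. Taking invariants commutes with fibre products of rings, so $X \to Y$ is a good quotient by $N$.

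If $X \quot G$ existed, the glued orbit would have a $G$-invariant affine neighbourhood. Its inverse image $V \subset X'$ would be affine and contain all $x_j$. The complement of $V$ in $(\PP_1)^6$ is then the zero set of an ${\rm SL}_2$-invariant section of some $\cO(a_1, \ldots, a_6)$. All $a_i$ are positive, because $V$ contains no complete curve. As all orbits in $V$ are closed and three-dimensional, the $x_j$ are stable for these weights:
$$ \sum_{i \in I_j} a_i < \frac{1}{2} \sum_{i=1}^6 a_i, \qquad j = 1, \ldots, 4. $$
Adding the four inequalities gives $2 \sum a_i < 2 \sum a_i$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHLH} J.~Alper, D.~Halpern-Leistner, J.~Heinloth: Existence of moduli spaces for algebraic stacks. Invent. Math. 234, 949--1038 (2023).

\bibitem{BB98} A.~Bia\l ynicki-Birula: Finiteness of the number of maximal open subsets with good quotients. Transform. Groups 3, 301--319 (1998).

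\bibitem{BB} A.~Bia\l ynicki-Birula: Quotients by actions of groups. In: Encyclopaedia Math. Sci. 131, 1--82. Springer (2002).

\bibitem{BBSw} A.~Bia\l ynicki-Birula, J.~\'Swi\c{e}cicka: A reduction theorem for existence of good quotients. Amer. J. Math. 113, 189--201 (1991).

\bibitem{Br} M.~Brion: On linearization of line bundles. J. Math. Sci. Univ. Tokyo 22, 113--147 (2015).

\bibitem{Fe} D.~Ferrand: Conducteur, descente et pincement. Bull. Soc. Math. France 131, 553--585 (2003).

\bibitem{Ha0} J.~Hausen: A generalization of Mumford's Geometric Invariant Theory. Doc. Math. 6, 571--592 (2001).

\bibitem{Ha1} J.~Hausen: A general Hilbert-Mumford criterion. Ann. Inst. Fourier 53, 701--712 (2003).

\bibitem{Ha} J.~Hausen: Geometric Invariant Theory based on Weil divisors. Compos. Math. 140, 1518--1536 (2004).

\bibitem{Ke} G.~Kempf: Instability in invariant theory. Ann. of Math. 108, 299--316 (1978).

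\bibitem{Mu} D.~Mumford: Stability of projective varieties. Enseign. Math. 23, 39--110 (1977).

\bibitem{MFK} D.~Mumford, J.~Fogarty, F.~Kirwan: Geometric Invariant Theory. Third edition, Springer (1994).

\bibitem{Su} H.~Sumihiro: Equivariant completion. J. Math. Kyoto Univ. 14, 1--28 (1974).

\bibitem{Zh} X.~Zhang: A Hilbert-Mumford theorem for good quotients. Preprint, arXiv:2612.01259 (2026).

\end{thebibliography}

\end{document}
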